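\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sort]{natbib}
\usepackage[a4paper,top=1in,bottom=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Why max-functionals have infinite elicitation complexity:\\ a short proof}
\author{Claude}
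\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brehmer and Strokorb showed that max-functionals, a class that includes the
upper endpoint and the index of regular variation, have infinite elicitation
complexity under mild conditions. We prove both parts of their theorem, under
the original hypotheses, by a single extremal argument. It combines the
convexity of level sets with one application of the intermediate value theorem
and needs no local analysis of the link function. As complements, we show that
a max-functional which is computable from $k$ mixture-continuous elicitable
real functionals takes at most $k+1$ values, and that the theorem becomes false
if the assumption of elicitable components is deleted.
\end{abstract}

{\small
\noindent\textit{Keywords}: Convex level sets, elicitation complexity,
max-functional, mixture-continuity, scoring function.
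\smallskip\\
\noindent\textit{2020 MSC}: Primary 62C05; Secondary 62G32
}

\section{Introduction}

Competing point forecasts are commonly ranked by their average scores. Such a
ranking rewards honest reporting if the quantity being forecast is
\textit{elicitable}, that is, if its true value uniquely minimizes the expected
score \citep{Gneit2011}. A quantity that lacks this property may still be a
function of an elicitable vector, as happens for the variance and for Expected
Shortfall \citep{FissZieg2016}. The least dimension of such a vector, within a
prescribed class, is the \textit{elicitation complexity}.

This notion is due to \citet{Lambetal2008}, who work with continuous vectors
whose components are separately elicitable. \citet{FronKash2021} develop it for
general classes. With respect to identifiable vectors, \citet{DearFron2020}
prove that the mode has infinite complexity, and \citet{Jia2026} determines the
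complexity of the central moments.

For characteristics of distribution tails, the basic result is Theorem~3.7 of
\citet{BrehStro2019}. It concerns \textit{max-functionals}, which assign to a
mixture of two distributions the larger of their two values. If such a
functional does not attain its supremum, its complexity is infinite. If the
elicitable vector is required to have an open image, the same holds for every
non-constant max-functional. The original proof, which is the only one we know,
studies the link function that maps the vector to the max-functional. It shows
that the link is constant on segments parallel to the axes, deduces that it is
constant inside a box, and compares this constant with the values elsewhere by
a continuity argument. A second box is then used for the case of an open image.

We show that the segments, the boxes and the comparison can all be omitted. Fix
an interior point $x$ of the image, and suppose that some distribution has a
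larger functional value than the one the link assigns to $x$. By mixing, we can
make one more coordinate of its vector agree with $x$ without lowering that
value. This cannot go on forever. The underlying device of mixing two
distributions, so that one component moves while their common components stay
fixed, is taken from \citet{BrehStro2019}. Our contribution is to apply it to
an extremal counterexample, which settles both parts of the theorem at once.

Section~\ref{sec:prereq} fixes the terminology. Section~\ref{sec:main} contains
the new proof, followed by a sharp bound on the number of values of a
max-functional. Section~\ref{sec:examples} gives three examples, and
Section~\ref{sec:discuss} closes with some remarks.

\section{Prerequisites: Level sets and elicitation complexity}
\label{sec:prereq}

We adopt the setting of \citet{BrehStro2019}. Throughout, $\cF$ is a non-empty
convex class of probability distributions on a set $\sO \subseteq \RR^d$. A
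\textit{proper mixture} of $F,G \in \cF$ is a distribution
$\lambda G + (1-\lambda)F$ with $0<\lambda<1$.

\paragraph{Elicitability}

For a function $S:\sA \times \sO \to \RR$ such that each $S(x,\cdot)$ is
integrable under each $F \in \cF$, we write
$\bar S(x,F) := \int S(x,y) \dd F(y)$.

\begin{definition}[Elicitability]
A functional $R:\cF \to \sA \subseteq \RR^k$ is \textit{elicitable} if there is
such an $S$ for which $R(F)$ is the unique minimizer of $\bar S(\cdot,F)$ for
every $F \in \cF$.
\end{definition}

The one fact we need about elicitability is a classical observation of
\citet{Osband1985}.

\begin{lemma}[Convex level sets] \label{lem:level}
If $R$ is elicitable and $R(F)=R(G)=t$, then $R(H)=t$ for every proper mixture
$H$ of $F$ and $G$.
\end{lemma}

\begin{proof}
The point $t$ minimizes both $\bar S(\cdot,F)$ and $\bar S(\cdot,G)$. Hence it
minimizes their convex combination $\bar S(\cdot,H)$, whose only minimizer is
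$R(H)$.
\end{proof}

\paragraph{Elicitation complexity}

\begin{definition}[Elicitation complexity]
For each $k \in \NN$ let $\cC_k$ be a set of elicitable functionals
$\cF \to \RR^k$. The \textit{elicitation complexity} of $T:\cF \to \RR$ with
respect to $(\cC_k)_{k\in\NN}$ is the least $k$ such that $T = f \circ T'$ for
some $T' \in \cC_k$ and some \textit{link function} $f:T'(\cF) \to \RR$. It is
infinite if there is no such $k$.
\end{definition}

The link function is arbitrary, and regularity is imposed on $T'$ alone. We
call $T'$ \textit{mixture-continuous} if
$\lambda \mapsto T'(\lambda G + (1-\lambda)F)$ is continuous on $[0,1]$ for all
$F,G \in \cF$. Let $\cU_k$ be the set of elicitable, mixture-continuous
functionals $T'=(T'_1,\dots,T'_k)$ whose components $T'_i$ are elicitable and
whose image $T'(\cF) \subseteq \RR^k$ has an interior point. Let
$\cV_k \subseteq \cU_k$ consist of those with an open image.

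\section{The complexity of max-functionals} \label{sec:main}

\begin{definition}
We call $T:\cF \to \RR$ a \textit{max-functional} if $T(H) = \max(T(F),T(G))$
whenever $H$ is a proper mixture of $F,G \in \cF$.
\end{definition}

\paragraph{Infinite complexity}

The following is Theorem~3.7 of \citet{BrehStro2019}.

\begin{theorem} \label{th:main}
Let $T:\cF \to \RR$ be a max-functional.
\begin{enumerate}[label=(\alph*)]
\item If $T$ does not attain its supremum, its elicitation complexity with
respect to $(\cU_k)_{k\in\NN}$ is infinite.
\item If $T$ is not constant, its elicitation complexity with respect to
$(\cV_k)_{k\in\NN}$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T = f \circ T'$ with $T' \in \cU_k$. We show that $f(x) = \max T(\cF)$ at
every interior point $x$ of $T'(\cF)$. This gives (a), since an interior point
exists, and (b), since for $T' \in \cV_k$ every point of $T'(\cF)$ is interior.

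Suppose that $T(G) > f(x)$ for some $G \in \cF$. Among all such $G$, choose one
for which $T'(G)$ agrees with $x$ in the largest number of coordinates. As
$f(T'(G)) \neq f(x)$, there is a $j$ with $T'_j(G) \neq x_j$. As $x$ is
interior, there is an $F \in \cF$ such that $T'_i(F) = x_i$ for all $i \neq j$
and $x_j$ lies strictly between $T'_j(F)$ and $T'_j(G)$. By the intermediate
value theorem, some proper mixture $H$ of $F$ and $G$ has $T'_j(H) = x_j$.
Moreover, if $T'_i(G) = x_i$, then also $T'_i(F) = x_i$, and so $T'_i(H) = x_i$
by Lemma~\ref{lem:level}. Thus $T'(H)$ agrees with $x$ in more coordinates than
$T'(G)$ does, while $T(H) \geq T(G) > f(x)$. This contradicts the choice
of~$G$.
\end{proof}

The proof uses only the inequality $T(H) \geq T(G)$ for proper mixtures $H$ of
$F$ and $G$. Theorem~\ref{th:main} therefore holds for all functionals with
this weaker property, such as the diameter of the support on a convex class of
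compactly supported distributions.

\paragraph{Counting the values}

The proof of Theorem~\ref{th:main} is complete, and what follows is a
supplement. Part~(a) says nothing when the supremum is attained. A variant of
the mixing step covers this case too, without any condition on the image
of~$T'$.

\begin{theorem} \label{th:count}
Let $T = f \circ (T'_1,\dots,T'_k)$ be a max-functional, where each
$T'_i:\cF \to \RR$ is mixture-continuous and has convex level sets. Then $T$
takes at most $k+1$ values.
\end{theorem}

\begin{proof}
We use induction on $k$, for all convex classes simultaneously. For $k=0$ the
functional $T$ is constant. Let $k \geq 1$ and suppose that
$T(F_0) < T(F_1) < \dots < T(F_{k+1})$. Then $T'_j(F_0) \neq T'_j(F_1)$ for
some $j$. Choose $c$ strictly between these two numbers and different from all
the $T'_j(F_i)$.

For each $i \in \{1,\dots,k+1\}$ there is an $\ell \in \{0,1\}$ such that $c$
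lies strictly between $T'_j(F_\ell)$ and $T'_j(F_i)$. Hence some proper mixture
$H_i$ of $F_\ell$ and $F_i$ has $T'_j(H_i) = c$, and
$T(H_i) = \max(T(F_\ell),T(F_i)) = T(F_i)$. So $T$ takes at least $k+1$ values
on the convex class $\{F \in \cF \mid T'_j(F) = c\}$. On this class $T$ is a
function of the other $k-1$ components, which contradicts the induction
hypothesis.
\end{proof}

Together with Lemma~\ref{lem:level} this yields a strengthening of
Theorem~\ref{th:main}(a).

\begin{cor} \label{cor:count}
With respect to $(\cU_k)_{k\in\NN}$, a max-functional with $n+1$ values has
elicitation complexity at least $n$, and one with infinitely many values has
infinite complexity.
\end{cor}

When the $T'_i$ are expectations, Theorem~\ref{th:count} also follows from
Radon's partition theorem, applied to the $k+2$ points $T'(F_i) \in \RR^k$. The
general strategy of bounding complexity through the level sets of $T'$ goes
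back to \citet{Lambetal2008}, see also \citet{FronKash2021} and
\citet{DearFron2020}.

\section{Examples} \label{sec:examples}

The first two functionals below are among the max-functionals listed in
\citet[Section~4]{BrehStro2019}. They show that Corollary~\ref{cor:count} is
sharp and that it reaches further than Theorem~\ref{th:main}(a). The last
example concerns the hypotheses of Theorem~\ref{th:main}(b).

\paragraph{Upper endpoint}

Let $\cF$ consist of all distributions on $\{0,1,\dots,n\}$, where $n \geq 1$,
and let $T(F)$ be the largest point of the support of $F$. This max-functional
has $n+1$ values. It is a function of the vector of the probabilities of
$1,\dots,n$. That vector and its components are elicited by squared error, it
is affine in $F$, and its image is an $n$-dimensional simplex, so it belongs to
$\cU_n$. By Corollary~\ref{cor:count}, the complexity of $T$ with respect to
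$(\cU_k)_{k\in\NN}$ is exactly $n$.

\paragraph{Coefficient of tail dependence}

Fix $\alpha>0$. Let $\cF$ consist of the laws of all pairs $(X_1,X_2)$ for
which both functions $\mathbb{P}(X_i>x)$ are regularly varying with index
$-\alpha$ and $\mathbb{P}(X_1>x,X_2>x)$ is regularly varying with index
$-\alpha/\eta$ for some $\eta \in (0,1]$, cf.\ \citet{LedTawn1996}. A sum of
two regularly varying functions is regularly varying with the larger of the two
indices \citep[Proposition~B.1.9]{HaanFerr2006}. Hence $\cF$ is convex and
$\eta$ is a max-functional.

The supremum $\eta=1$ is attained when $X_1=X_2$, so Theorem~\ref{th:main}(a)
does not apply. However, $\eta$ takes infinitely many values. For
$\theta \in (0,1)$, let $Z,Z_1,Z_2$ be independent with
$\mathbb{P}(Z>x) = x^{-\theta\alpha}$ and
$\mathbb{P}(Z_i>x) = x^{-(1-\theta)\alpha}$ for $x \geq 1$. Then the law of
$(\min(Z,Z_1),\min(Z,Z_2))$ lies in $\cF$ and has $\eta = 1/(2-\theta)$. By
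Corollary~\ref{cor:count}, the complexity of $\eta$ with respect to
$(\cU_k)_{k\in\NN}$ is infinite.

\paragraph{The square of a complex mean}

At the end of their Section~3, \citet{BrehStro2019} suggest that the assumption
of elicitable components might be weakened. In part~(b) it cannot simply be
deleted. Identify $\RR^2$ with $\CC$, and let $\cF$ consist of the finitely
supported distributions on the convex set
\[
\sO := \{z \in \CC \mid \operatorname{Im} z > 0\} \cup [0,\infty).
\]
The mean $m(F)$ ranges over all of $\sO$, and it vanishes only for the point
mass $F=\delta_0$. Squaring is a bijection from $\sO$ onto $\CC$, and we denote
its inverse by $r$. The functional $T'(F) := m(F)^2$ is mixture-continuous, and
its image is the open set $\CC$. It is elicited by $S(x,y) := |r(x)-y|^2$,
because $\bar S(x,F) - |r(x)-m(F)|^2$ does not depend on $x$. Now set
$T(\delta_0) := 0$ and $T(F) := 1$ for $F \neq \delta_0$. Then $T$ is a
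non-constant max-functional. Yet it is a function of $T'$, since $T(F)=0$ holds
exactly when $T'(F)=0$.

\section{Discussion} \label{sec:discuss}

The obstruction behind Theorem~\ref{th:main} is that mixing can steer the
components of $T'$, one at a time, to any interior point of the image, while it
can never lower the value of a max-functional. Scoring functions enter only
through Lemma~\ref{lem:level}. In particular, neither of our proofs uses the
elicitability of the vector $T'$ as a whole, and mixture-continuity is needed
only for the intermediate value property of each component.

\citet{BrehStro2019} also prove that non-constant max-functionals are not
elicitable and that proper scoring rules do not separate their values. Those
results have short proofs that are independent of the complexity theorem, and
we have not revisited them. We do not know whether Theorem~\ref{th:main}(a)
remains true without elicitable components. The last example of
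Section~\ref{sec:examples} does not decide this, since its functional attains
its supremum.

\end{document}
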